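\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\q}{\mathsf q}
\newcommand{\Pf}{\mathcal P_{\mathrm{fin},0}}
\DeclareMathOperator{\ord}{ord}

\title[The isomorphism theorem for reduced finitary power monoids]
{A short proof of the isomorphism theorem for \\ reduced finitary power monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M14}
\keywords{isomorphism problem, power monoid}

\begin{document}

\begin{abstract}
Let $H$ be an additively written, commutative and cancellative monoid, and let $\Pf(H)$ be the monoid formed under set addition by the finite subsets of $H$ that contain $0$. Rago determined all pairs $H,K$ of such monoids with $\Pf(H)\simeq\Pf(K)$. We give a short, self-contained proof of his theorem. The main step shows that, unless $H$ is a torsion group, every isomorphism $\Pf(H)\to\Pf(K)$ sends each set to a translate of its image under one fixed isomorphism of the quotient groups.
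\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an additively written monoid. The finite subsets of $H$ containing $0$ form a monoid $\Pf(H)$ under the operation
\[(X,Y)\mapsto X+Y=\{x+y:x\in X,\ y\in Y\},\]
known as the \textit{reduced finitary power monoid} of $H$. Isomorphic monoids have isomorphic power monoids, and the \textit{isomorphism problem} asks when the converse holds. Questions of this type go back to Tamura and Shafer \cite{Sh-Ta67}.

For numerical monoids, the converse was conjectured by Bienvenu and Geroldinger \cite{Bi-Ge25} and proved by Tringali and Yan \cite{2Tr-Ya25}, who later established it for torsion groups as well \cite{3Tr-Ya25}. Rago \cite{Ra25} found that it fails for reduced valuation monoids, and in \cite[Theorem 18]{Ra26} he settled the problem for all commutative, cancellative monoids. His answer is that the power monoid determines $H$, except that a certain valuation submonoid of a reduced monoid may be exchanged for another one with the same quotient group. Methods from that paper have since been applied to automorphism groups by Bhowmik and Tringali \cite{Bh-Tr26} and by Peng and Deng \cite{Pe-De26}.

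The proof in \cite{Ra26}, which is the only one we know of, studies the \textit{pullback} of an isomorphism $f:\Pf(H)\to\Pf(K)$. This is the bijection $H\to K$ given by the action of $f$ on two-element sets. The pullback need not be additive, and the pairs on which additivity fails are determined case by case, according to the orders of the two elements, their independence, and whether they are units or are ``reversed'' by $f$. The analysis relies on earlier results about the automorphisms of $\Pf(\N_0)$ \cite{Tr-Ya25} and of the power monoids of finite cyclic groups \cite{2Ra25}.

In this paper, we prove Rago's theorem (Theorem \ref{main}) without this case analysis and without those results. We fix one element $t$ of infinite order and evaluate the pullback at $a+nt$ for large $n$. Up to signs, this yields a homomorphism, by an argument that is the same for all $a\in H$ (Proposition \ref{hom}). A single equation in $\Pf(H)$ then shows that $f$ is induced, up to translations, by an isomorphism of the quotient groups (Theorem \ref{translate}). This description of $f$ appears to be new, and the classification follows from it by looking at sets with at most three elements.

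The next section contains the basic facts on the pullback and the case of torsion groups. These are known, but we include proofs, so that the only outside result we use is the structure theorem for finite abelian groups. Section \ref{sec:translate} is the core of the paper, and Section \ref{sec:main} derives the classification.

\section{Preliminaries and the torsion case}

We write $\N_0$ for the set of non-negative integers. All monoids are commutative, cancellative and written additively. A monoid $H$ is regarded as a submonoid of its quotient group $\q(H)=H-H$, and $H^\times=H\cap(-H)$ is its group of units. It is \textit{reduced} if $H^\times=\{0\}$, and a \textit{valuation monoid} if $\q(H)=H\cup(-H)$. A \textit{translate} of $X\subseteq\q(H)$ is a set $X+c$ with $c\in\q(H)$.

For $X\in\Pf(H)$ and $k\in\N_0$, we let $kX$ be the $k$-fold sum of $X$, with $0X=\{0\}$. For $a\in H$, we let $\langle a\rangle$ be the submonoid generated by $a$, and we abbreviate
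\[[a]:=\{0,a\},\qquad\text{so that}\qquad k[a]=\{0,a,\ldots,ka\}.\]
Note that $X\cup Y\subseteq X+Y$ for all $X,Y\in\Pf(H)$.

\begin{center}
\textit{In this section and the next, $f:\Pf(H)\to\Pf(K)$ is an isomorphism.}
\end{center}

The first lemma is due to Tringali and Yan \cite[Sections 3 and 4]{3Tr-Ya25}. Our proof combines their counting argument with one from \cite[Section 2]{2Ra25}.

\begin{lemma}\label{pullback}
There is a bijection $g:H\to K$, the \emph{pullback} of $f$, with $f([a])=[g(a)]$ for all $a\in H$. It satisfies $\ord(g(a))=\ord(a)$ and $g(ka)=kg(a)$ for all $a\in H$ and $k\in\N_0$.
\end{lemma}

\begin{proof}
Let $a\neq0$ and $A:=f([a])$. As $f(\{0\})=\{0\}$, we have $|A|\geq2$. We show that $|A|=2$.

If $a$ has infinite order, the equation $[a]+Y=3[a]$ has exactly two solutions, $\{0,2a\}$ and $\{0,a,2a\}$. Hence $A+Y=3A$ has exactly two solutions too. But every $Y$ with $\{0\}\cup(2A\setminus A)\subseteq Y\subseteq2A$ is a solution, because an element of $3A\setminus 2A$ must lie in $A+(2A\setminus A)$. Thus $2^{|A|-1}\leq2$.

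If $a$ has finite order $n$, then $U:=(n-1)[a]$ and $f(U)$ are idempotent. For any idempotent $W$, the solutions of $Y+W=W$ are the $2^{|W|-1}$ subsets of $W$ containing $0$. Therefore $|f(U)|=|U|=n$. The $n$ sets $\{0\}\subseteq A\subseteq\cdots\subseteq(n-1)A=f(U)$ are distinct, which forces $|A|=2$.

The same applies to $f^{-1}$, so the bijection $g$ exists. It preserves orders, since $\ord(a)$ is the number of distinct sets $k[a]$. It remains to prove $g(ka)=kx$ for $x:=g(a)$ and $0\leq k<\ord(a)$, which we do by induction on $k$. For $k\geq1$, the identity $[ka]+(k-1)[a]=(2k-1)[a]$ gives $kx\in[g(ka)]+(k-1)[x]$. Since $kx\notin(k-1)[x]$, we get $g(ka)=ix$ with $1\leq i\leq k$. If $i<k$, then $g(ka)=g(ia)$ by induction, contrary to the injectivity of $g$.
\end{proof}

The next statement is the commutative case of \cite[Theorem 5.1]{3Tr-Ya25}, and the proof is adapted from \cite[Section 2]{2Ra25}.

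\begin{proposition}\label{torsion}
If every element of $H$ has finite order, then $g$ is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{pullback}, $H$ and $K$ are torsion groups, $g$ is additive on every cyclic subgroup $\langle d\rangle$, and $f(\langle d\rangle)=\langle g(d)\rangle=g(\langle d\rangle)$. Any two elements of $H$ lie in a subgroup of the form $\langle c\rangle\oplus\langle d\rangle$, so it suffices to show that $g(p+q)=g(p)+g(q)$ for $p\in\langle c\rangle$ and $q\in\langle d\rangle$. Applying $f$ to
\[[p+q]+\langle d\rangle=[p]+\langle d\rangle\]
gives $g(p+q)-g(p)\in g(\langle d\rangle)$. Likewise, $g(p+q)-g(q)\in g(\langle c\rangle)$. Hence $g(p+q)-g(p)-g(q)$ lies in $g(\langle c\rangle)\cap g(\langle d\rangle)=\{0\}$.
\end{proof}

\section{What does an isomorphism look like?}\label{sec:translate}

\begin{center}
\textit{In this section, $t\in H$ is a fixed element of infinite order and $u:=g(t)$.}
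\end{center}

By Lemma \ref{pullback}, $u$ has infinite order and $g(nt)=nu$ for all $n\in\N_0$. Whenever we take $n$ large, we use that a finite set contains $kt$, or $ku$, for only finitely many $k\in\Z$.

We say that $s\in H$ \textit{separates} $X\in\Pf(H)$ if the translates $X+ks$, $k\in\Z$, are pairwise disjoint. In this case we set
\[E_j(X,x,s):=X\cup\{x+js\}\cup(X+3s)\qquad(x\in X,\ j\in\{1,2\}).\]
For large $n$, the element $nt$ separates $X$ and $nu$ separates $f(X)$.

The first assertion below is \cite[Lemma 4]{Ra26}. We prove it by Rago's method, but with a slightly longer equation, which leaves room for the asymmetric solutions $E_j$. Solutions of Rago's equation with a small middle part were used by Peng and Deng \cite[Section 3]{Pe-De26} to study automorphisms with trivial pullback.

\begin{lemma}\label{card}
We have $|f(X)|=|X|$ for all $X\in\Pf(H)$. Moreover, given $X$, for every large $n$ there are $j\in\{1,2\}$ and $y\in f(X)$ such that
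\[f\big(E_1(X,0,nt)\big)=E_j\big(f(X),y,nu\big).\]
\end{lemma}

\begin{proof}
Let $n$ be so large that $s:=nt$ separates $X$ and $s':=nu$ separates $f(X)$. Consider the equation
\[Y+2[s]=X+5[s]\]
in $\Pf(H)$. Every solution is contained in $X+5[s]$. A subset $Y$ of $X+5[s]$ is a solution if and only if, for each $x\in X$, the set $I=\{k:x+ks\in Y\}$ satisfies $I+\{0,1,2\}=\{0,\ldots,5\}$, that is, $\{0,3\}\subseteq I\subseteq\{0,1,2,3\}$. So the solutions are the $4^{|X|}$ sets
\[X\cup(Z_1+s)\cup(Z_2+2s)\cup(X+3s)\qquad(Z_1,Z_2\subseteq X).\]
The map $f$ takes them bijectively to the solutions of $Y+2[s']=f(X)+5[s']$, which have the same description in terms of $f(X)$ and $s'$. Hence $|f(X)|=|X|$.

As $X$ was arbitrary, $f$ preserves all cardinalities. It therefore sends $E_1(X,0,s)$ to a solution with $2|f(X)|+1$ elements, and these are the sets $E_j(f(X),y,s')$.
\end{proof}

The following consequence is a weak form of \cite[Lemma 5]{Ra26}.

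\begin{lemma}\label{diff}
Let $a\in H$ and $X\in\Pf(H)$. Then $a\in X-X$ if and only if $g(a)\in f(X)-f(X)$. In particular, for all $a,b\in H$ there are $\alpha,\beta\in\{-1,0,1\}$ with
\begin{equation}\label{signs}
g(a+b)=\alpha g(a)+\beta g(b).
\end{equation}
\end{lemma}

\begin{proof}
The condition $a\in X-X$ is equivalent to $|X+[a]|<2|X|$, so the first claim follows from Lemma \ref{card}. For the second, apply it to the element $a+b$ and the set $[a]+[b]$.
\end{proof}

We now remove the signs from \eqref{signs} by comparing with large multiples of $t$. Fixing a reference element to resolve signs is familiar from the solution of d'Alembert's functional equation \cite{Ka68}; see also \cite{Ch-Fr08} on recovering an abelian group from its quotient by $\pm1$.

\begin{proposition}\label{hom}
There is an injective homomorphism $\psi:H\to\q(K)$ such that, for each $a\in H$ and all large $n$,
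\[g(a+nt)=\pm(\psi(a)+nu),\]
where the sign may depend on $a$ and $n$.
\end{proposition}

\begin{proof}
By \eqref{signs}, we can write $g(a+nt)=\alpha g(a)+\beta nu$. Since $g$ is injective, $\beta=0$ occurs for at most three values of $n$. So for large $n$ we can choose $\psi_n(a)\in\{0,\pm g(a)\}$ with
\[g(a+nt)=\pm(\psi_n(a)+nu).\]
Note that $\psi_n(0)=0$. Fix $a,b\in H$ and apply \eqref{signs} to $a+mt$ and $b+nt$, with $m$ and $n$ large. After absorbing signs, we obtain
\[\psi_{m+n}(a+b)+(m+n)u=\alpha\,(\psi_m(a)+mu)+\beta\,(\psi_n(b)+nu)\]
for some $\alpha,\beta\in\{-1,0,1\}$. Hence $\big((1-\alpha)m+(1-\beta)n\big)u$ lies in a finite set that does not depend on $m$ and $n$. The coefficient of $u$ is at least $\min(m,n)$ unless $\alpha=\beta=1$. Consequently,
\[\psi_{m+n}(a+b)=\psi_m(a)+\psi_n(b)\qquad\text{for all large $m$ and $n$.}\]
For $b=0$, this gives $\psi_m(a)=\psi_{m+n}(a)=\psi_n(a)$. Thus $\psi_n(a)$ has a constant value $\psi(a)$ for large $n$, and the last display shows that $\psi$ is additive.

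If $\psi(a)=\psi(b)$, then $g(a+nt)=\pm g(b+nt)$ for all large $n$. By Lemma \ref{diff} with $X=[b+nt]$, we then have $a+nt\in\{0,\pm(b+nt)\}$ for all large $n$, and so $a=b$.
\end{proof}

\begin{theorem}\label{translate}
Let $f:\Pf(H)\to\Pf(K)$ be an isomorphism, where $H$ has an element of infinite order. Then there is a group isomorphism $\varphi:\q(H)\to\q(K)$ such that $f(X)$ is a translate of $\varphi(X)$ for every $X\in\Pf(H)$.
\end{theorem}

\begin{proof}
We write $s:=nt$ and $s':=nu$, with $n$ to be chosen. By Lemma \ref{card} for the set $\{0\}$, there is an $i\in\{1,2\}$ such that
\begin{equation}\label{orientation}
f(\{0,s,3s\})=\{0,is',3s'\}
\end{equation}
for infinitely many $n$. We fix this $i$, and we set $\varphi:=\psi$ if $i=1$ and $\varphi:=-\psi$ if $i=2$.

Let $X\in\Pf(H)$ and $X':=f(X)$, and take a large $n$ satisfying \eqref{orientation}. By Lemma \ref{card}, $f$ maps $E:=E_1(X,0,s)$ to a set $E':=E_j(X',y,s')$.

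We first show that $j=i$. The sum $E'+\{0,is',3s'\}$ consists of the five disjoint translates $X'+ks'$ with $k\in\{0,i,3,3+i,6\}$, together with the points $y+ks'$ with $k\in\{j,j+i,j+3\}$. If $j=i$, the only point outside the five translates is the one with $k=2i$. If $j\neq i$, there are two, with $k=j$ and $k=j+3$. So the sum has $5|X|+1$ elements if $j=i$, and $5|X|+2$ otherwise. By the same count, its preimage $E+\{0,s,3s\}$ has $5|X|+1$ elements. Hence $j=i$ by Lemma \ref{card}.

Now let $x\in X$. The element $x+2s=(x+3s)-s$ of $H$ lies in $E-E$. By Lemma \ref{diff} and Proposition \ref{hom}, the symmetric set $E'-E'$ contains $\psi(x)+2s'$. Thus
\[\psi(x)+2s'=(p+ks')-(q+ls'),\]
where $p,q\in X'$ and $k,l\in\{0,i,3\}$, with $p=y$ if $k=i$ and $q=y$ if $l=i$. Then $(k-l-2)nu$ lies in the finite set $\psi(X)-X'+X'$, which does not depend on $n$. As $n$ is large, $k-l=2$. This leaves one possibility for each value of $i$:
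\begin{align*}
i=1:&\qquad (k,l)=(3,1)\quad\text{and}\quad\psi(x)=p-y,\\
i=2:&\qquad (k,l)=(2,0)\quad\text{and}\quad\psi(x)=y-q.
\end{align*}
In both cases $\varphi(x)\in X'-y$. Hence $\varphi(X)\subseteq X'-y$, and equality holds because $\varphi$ is injective and $|X|=|X'|$.

Finally, $\varphi$ extends to an injective homomorphism $\q(H)\to\q(K)$. It is surjective, since every element of $K$ lies in some set $f(X)\subseteq f(X)-f(X)=\varphi(X-X)$.
\end{proof}

\section{The classification}\label{sec:main}

Let $H$ be a reduced monoid. Following \cite{Ra26}, an element $a\in H$ is a \textit{pseudo-unit} if $a-b\in H\cup(-H)$ for every $b\in H$. We write $H_v$ for the set of pseudo-units and $H_v^c$ for $H\setminus H_v$. The next lemma recovers the properties of these sets that we need from \cite[Lemma 15]{Ra26}, by describing $\q(H_v)$ as a stabilizer.

\begin{lemma}\label{pseudo}
Let $H$ be a reduced monoid, $C:=H\cup(-H)$ and $V:=\{v\in\q(H):v+C=C\}$. Then $H_v=H\cap V$ is a reduced valuation monoid with quotient group $V$, and $H_v^c+V=H_v^c$.
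\end{lemma}

\begin{proof}
The set $V$ is a group, and $V\subseteq C$ because $0\in C$. Since $C=-C$, the inclusion $v+C\subseteq C$ already implies $v\in V$. So an element $a\in H$ lies in $V$ if and only if $a-H\subseteq C$, that is, if and only if $a\in H_v$. Hence $H_v=H\cap V$ and $V=H_v\cup(-H_v)$, which proves the first claim.

Let $a\in H_v^c$ and $v\in V$, so that $a+v\in C\setminus V$. If $a+v=-b$ with $b\in H$, then $a-c=-v-(b+c)\in C$ for all $c\in H$, contrary to $a\notin H_v$. Thus $a+v\in H\setminus V=H_v^c$.
\end{proof}

\begin{theorem}[{Rago \cite[Theorem 18]{Ra26}}]\label{main}
For commutative and cancellative monoids $H$ and $K$, we have $\Pf(H)\simeq\Pf(K)$ if and only if one of the following holds.
\begin{enumerate}
\item $H\simeq K$.
\item Both monoids are reduced, and $K$ is isomorphic to a submonoid $H_v^c\sqcup\tilde H$ of $\q(H)$, where $\tilde H$ is a reduced valuation monoid with $\q(\tilde H)=\q(H_v)$.
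\end{enumerate}
\end{theorem}

\begin{proof}
Let $f:\Pf(H)\to\Pf(K)$ be an isomorphism. By Proposition \ref{torsion}, we may assume that $H$ has an element of infinite order. By Theorem \ref{translate}, after replacing $K$ with $\varphi^{-1}(K)$, we have $\q(H)=\q(K)$, and both $f$ and $f^{-1}$ send every set to one of its translates. Since $0\in f(X)$, this means that
\begin{equation}\label{shift}
f(X)=X-c\qquad\text{for some }c\in X.
\end{equation}
In particular, $f([a])\in\{[a],[-a]\}$ for $a\in H$, and similarly for $f^{-1}$. Therefore
\[C:=H\cup(-H)=K\cup(-K).\]
If $w\in H^\times$, then the injective map $f$ permutes the set $\{[w],[-w]\}$, so $w\in K^\times$. By symmetry, $H^\times=K^\times$. We assume that $H\neq K$ and prove (2).

Suppose that there is a non-zero $w\in H^\times=K^\times$. By symmetry, we may assume that there is an $a\in H\setminus K$, and then also $a-w\in H\setminus K$. The sets $X:=\{0,w,a\}$ and $X-w=\{-w,0,a-w\}$ belong to $\Pf(H)$. They are distinct, since their only elements outside $K$ are $a$ and $a-w$, respectively. By \eqref{shift}, both are mapped to $X-a$, a contradiction. So $H$ and $K$ are reduced.

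The group $V$ of Lemma \ref{pseudo} depends only on $C$, so it is the same for $H$ and $K$. Let $a\in H\setminus K$ and $b\in H$. In \eqref{shift} for $X=\{0,a,b\}$, we cannot have $c=0$. Thus $b-a\in K$ or $a-b\in K$, and in either case $a-b\in C$. This shows that $a\in H_v$. Hence $H\setminus K\subseteq V$, and by symmetry $K\setminus H\subseteq V$. It follows that $K\setminus V=H\setminus V=H_v^c$, so $K=H_v^c\sqcup K_v$. By Lemma \ref{pseudo}, (2) holds with $\tilde H=K_v$.

Conversely, (1) clearly implies $\Pf(H)\simeq\Pf(K)$. Under (2), we use the translation map of \cite{Ra25,Ra26}. We may assume that $K=H_v^c\sqcup\tilde H$. The group $V=\q(H_v)=\q(\tilde H)$ is totally ordered by setting $x\leq y$ if $y-x\in\tilde H$. Given $X\in\Pf(H)$, let $c$ be the least element of the finite non-empty set $X\cap V$. Then $(X\cap V)-c\subseteq\tilde H$, and $(X\setminus V)-c\subseteq H_v^c$ by Lemma \ref{pseudo}. So $X-c\in\Pf(K)$. If also $X-c'\in\Pf(K)$, then $c'\in X$ and $\pm(c-c')\in K$, which gives $c=c'$ because $K$ is reduced.

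Thus every $X\in\Pf(H)$ has exactly one translate $f(X)$ in $\Pf(K)$. Exchanging the roles of $H_v$ and $\tilde H$, every member of $\Pf(K)$ has exactly one translate in $\Pf(H)$, so $f$ is bijective. Finally, $f(X)+f(Y)$ is a translate of $X+Y$ that lies in $\Pf(K)$, and hence it equals $f(X+Y)$.
\end{proof}

We close by noting that the description of the automorphisms of $\Pf(\N_0)$, an input to the proof in \cite{Ra26}, is now a consequence.

\begin{example}
Let $H$ be a numerical monoid, that is, a cofinite submonoid of $\N_0$, and let $f$ be an automorphism of $\Pf(H)$. Since $\q(H)=\Z$, the map $\varphi$ of Theorem \ref{translate} is $\pm\mathrm{id}$. Every member of $\Pf(H)$ has minimum $0$, so $f$ is either the identity or the map $X\mapsto\max X-X$. In the second case, taking $X=\{0,m,m+1\}$ with $m$ large shows that $1\in H$, so $H=\N_0$. This recovers the main results of \cite{Tr-Ya25} and \cite{Bh-Tr26}; the latter paper also traces the case $H=\N_0$ back to work of Byrd et al.\ from 1984.
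\end{example}

\end{document}
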